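# Isometric embeddings between spaces of Riemannian metrics come from covering maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenze proved that the space of Riemannian metrics on a compact manifold, with the Ebin distance, determines the manifold, and he computed its isometry group. In dimension at least two we remove the assumptions that the map is surjective, that it is globally defined, and that the manifold is compact. For closed connected $M$ and $N$ we classify all distance-preserving maps from a connected $C^\infty$-open set of metrics on $M$ into the metrics on $N$. Such a map exists if and only if $N$ is a finite smooth cover of $M$. We also describe the continuous geodesic-preserving maps, and show that the curvature tensor of the Ebin metric at a single point determines $M$.

## 1. Introduction

Manifolds are smooth, nonempty, second countable and of positive dimension. Unless stated otherwise they may be disconnected, noncompact, or have boundary. Throughout, $n=\dim M$ and $m=\dim N$.

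Let $\mathcal M(M)$ be the set of smooth Riemannian metrics of finite volume on $M$. The Ebin metric [Eb] is
$$\|h\|_g^2=\int_M\operatorname{tr}(g^{-1}hg^{-1}h)\operatorname{vol}(g).$$
Fix a smooth positive density $\nu$ on $M$. The set $E_p$ of inner products on $T_pM$ carries the Riemannian metric
$$G_x(u,v)=\operatorname{tr}(x^{-1}ux^{-1}v)\,\operatorname{vol}(x)/\nu,$$
with distance $d_p$. The *Ebin distance* is given by
$$d(g,g')^2=\int_M d_p(g(p),g'(p))^2\,d\nu(p).\tag{1}$$
It does not depend on $\nu$. For compact $M$ it is the path distance of the Ebin metric, by a theorem of Clarke [Cl, Theorem 3.8] (see Remark 2). For noncompact $M$ we take (1) as the definition.

Let $\mathcal G(M)$ be the group of smooth automorphisms of the bundle $E=\bigsqcup_pE_p$ that map each fibre isometrically to itself. It acts isometrically on $\mathcal M(M)$.

### Previous results

Freed–Groisser [FG] and Gil-Medrano–Michor [GM] computed the geodesics and curvature of the Ebin metric. Clarke [Cl] proved that its completion is CAT(0). Cavallucci [Ca] proved that the completion depends only on $n$. The strongest rigidity result I know of is the following.

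**Theorem (Lenze [Len, Theorems A and B]).** *For compact $M$ and $N$, the spaces $\mathcal M(M)$ and $\mathcal M(N)$ are isometric if and only if $M$ and $N$ are diffeomorphic. Moreover $\operatorname{Isom}\mathcal M(M)=\mathcal G(M)\rtimes\operatorname{Diff}(M)$.*

Lenze's proof transports product decompositions of the completion, so it needs a bijection of the whole spaces.

### New results

**Theorem A.** *Let $M,N$ be closed and connected, with $n\ge2$ and $m$ arbitrary. Let $U\subset\mathcal M(M)$ be nonempty, open and connected in the $C^\infty$ topology. A map $F:U\to\mathcal M(N)$ preserves distances if and only if $m=n$ and*
$$F(g)=w^{2/n}\,\alpha(\varphi^*g),\tag{2}$$
*where $\varphi:N\to M$ is a smooth covering map, $\alpha\in\mathcal G(N)$, and $w$ is a smooth positive function on $N$ with*
$$\sum_{q\in\varphi^{-1}(p)}w(q)=1\qquad\text{for all }p\in M.\tag{3}$$
*The triple $(\varphi,\alpha,w)$ is unique. In particular, $F$ extends uniquely to an isometric embedding of $\mathcal M(M)$.*

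No differentiability of $F$ is assumed. The set $U$ can be small: for example, $\{g:g_0/2<g<2g_0\}$ is nowhere dense for $d$.

**Corollary.** *Let $M,N$ be as in Theorem A.*

1. *Some nonempty $C^\infty$-open subset of $\mathcal M(M)$ embeds isometrically in $\mathcal M(N)$ if and only if $N$ is a finite smooth cover of $M$.*
2. *If $M$ is simply connected, every isometric embedding $\mathcal M(M)\to\mathcal M(N)$ is surjective.*
3. *$\mathcal M(M)$ is isometric to a proper subset of itself if and only if $M$ has a smooth self-covering of degree greater than one.*

Thus no open set of metrics on $S^7$ embeds isometrically in the metrics on an exotic $7$-sphere, on $S^8$, or on $S^7\times S^1$.

To treat all manifolds, let $T=T(M)$ be the space of compactly supported smooth symmetric 2-tensors. For compact $K\subset M$, let $T_K$ be the Fréchet space of those supported in $K$. A nonempty set $U\subset\mathcal M(M)$ is a *domain* if

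- $\{h\in T_K:g+h\in U\}$ is open for all $g\in U$ and all $K$, and
- any two points of $U$ are joined by a polygonal path in $U$ with edge vectors in $T$.

For compact $M$, a domain is just a nonempty connected $C^\infty$-open set.

**Theorem B.** *Let $M,N$ be arbitrary manifolds, with $n\geq2$. Let each of $U\subset\mathcal M(M)$ and $U'\subset\mathcal M(N)$ be a domain or the whole space. Every bijective isometry $U\to U'$ has the form $g\mapsto\alpha(\varphi^*g)$ for a unique diffeomorphism $\varphi:N\to M$ and a unique $\alpha\in\mathcal G(N)$. In particular, $\operatorname{Isom}\mathcal M(M)=\mathcal G(M)\rtimes\operatorname{Diff}(M)$.*

For $n\ge2$, Lenze's theorem is the case where $M,N$ are compact and $U,U'$ are the whole spaces.

A *geodesic* is a curve with $d(c_s,c_t)=C|s-t|$ for some $C\ge0$. We call a map $F:U\to\mathcal M(N)$ on a domain *affine* if it sends geodesics contained in $U$ to geodesics, and each map $h\mapsto F(g+h)$ is continuous from its domain in $T_K$ to $(\mathcal M(N),d)$. Distance-preserving maps are affine. A *similarity* between fibres is a diffeomorphism that multiplies $G$ by a constant $\lambda^2$; we call $\lambda>0$ its ratio.

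**Theorem C.** *Let $M,N$ be arbitrary, with $n\ge2$. Let $F:U\to\mathcal M(N)$ be a nonconstant affine map on a domain $U\subset\mathcal M(M)$. Then $m=n$. There are an open set $N_0\subset N$, a smooth map $\varphi:N_0\to M$ and a smooth family of similarities $\tau_q:E_{\varphi(q)}\to E_q$, all unique, such that*
$$F(g)(q)=\tau_q\big(g(\varphi(q))\big)\qquad(q\in N_0),\tag{4}$$
*while $F(g)(q)$ is independent of $g$ for $q\notin N_0$. If $M$ is compact, $N_0$ is a union of components of $N$.*

**Theorem D.** *Let $M,N$ be arbitrary, with $n\ge2$. Let $R,R'$ be the curvature tensors of the Ebin metrics at some $g\in\mathcal M(M)$ and $g'\in\mathcal M(N)$. Suppose a linear bijection $L:T(M)\to T(N)$, not assumed continuous, satisfies*
$$L(R(h,k)l)=R'(Lh,Lk)Ll\qquad\text{for all }h,k,l.$$
*Then $M$ and $N$ are diffeomorphic.*

Section 6 shows that the local rigidity fails for $n=1$, and that it fails for $(1+\varepsilon)$-bi-Lipschitz maps for every $\varepsilon>0$.

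**Method.** We show that an affine map is automatically smooth, so that its differential intertwines $R$ and $\nabla R$. An algebraic argument then shows that $F(g)(q)$ depends on the value of $g$ at only one point. Lempert [Lem] used curvature in a related way to study local isometries of the Mabuchi metric, and the algebraic step is in the spirit of Shanks–Pursell [SP]. From [Len] I take the cone description of the fibres and the idea of reading off the smoothness of $\varphi$ from conformal factors. Lenze's rigidity theorems are not used.

## 2. The geometry of one fibre

Let $P$ be the space of inner products on an $n$-dimensional vector space with a fixed density $\nu$. Put
$$(u,v)_x=\operatorname{tr}(x^{-1}ux^{-1}v),\qquad \rho=\operatorname{vol}(x)/\nu,\qquad r=4\sqrt{\rho/n},\qquad \xi=\rho^{-2/n}x .$$
Then $\xi$ lies in $X=\{\rho=1\}\cong SL_n(\mathbb R)/SO(n)$. We have $x^{-1}dx=\frac2n\frac{d\rho}\rho I+\xi^{-1}d\xi$, and the last term is traceless. Therefore
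$$G=dr^2+r^2G_X,\qquad G_X=\tfrac n{16}(\cdot,\cdot).$$
For $n\geq 2$, $X$ is a symmetric space of noncompact type. For $n=1$ it is a point.

**Geodesics.** $P$ is the complement of the tip in the Euclidean cone over $X$, and this cone is CAT(0) [BH, I.5 and II.3.14]. Geodesics in $P$ are straight segments in the flat sectors over geodesics of $X$, and all of them minimize. Two points $x,y$ are joined by a geodesic in $P$ exactly when their projections to $X$ are at distance less than $\pi$. On this open set of pairs, the inverse $\log_xy$ of the exponential map is smooth. The CAT(0) law of cosines gives
$$|\log_xy-\log_xy'|_G\le d_P(y,y').\tag{5}$$

**Curvature.** The field $Z=r\partial_r$, that is $Z_x=\frac4nx$, satisfies
$$\nabla_uZ=u,\qquad \operatorname{Hess}(r^2/2)=G.\tag{6}$$
Its orthogonal complement $Z^\perp$ consists of the $x$-traceless tensors. As on every Riemannian cone, the curvature tensor $R$ takes values in $Z^\perp$ and vanishes if any argument is $Z$. Differentiating $R(u,v)Z=0$ gives
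$$(\nabla_yR)(u,v)Z=-R(u,v)y.\tag{7}$$
In an $x$-orthonormal basis, for traceless $u,v,y$,
$$R(u,v)y=-\tfrac14[[u,v],y]-\tfrac n{16}\big((v,y)u-(u,y)v\big).$$
The first term is the curvature of $X$ and the second is the cone correction. The curvature of the Ebin metric is this tensor applied pointwise ([GM, Proposition 2.6], with the opposite sign convention). With norms taken in $(\cdot,\cdot)$,
$$(R(u,v)v,u)=-\tfrac14|[u,v]|^2-\tfrac n{16}\big(|u|^2|v|^2-(u,v)^2\big).$$
We need three consequences.

**(R1)** If $u,v\in Z^\perp$ and $R(u,v)v=0$, then $u,v$ are linearly dependent.

**(R2)** For $n\ge2$ there is $\kappa=\kappa(n)>0$ such that $\sum_iR(u,e_i)e_i=-\kappa u$ for all $u\in Z^\perp$ and every $(\cdot,\cdot)$-orthonormal basis $e_i$ of $Z^\perp$.

Indeed, this operator is self-adjoint, and it is negative definite because $\dim Z^\perp\ge2$. It commutes with the irreducible action of $O(n)$ on $Z^\perp$, so it is scalar.

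**(R3)** For $n\ge2$, at every point, the minimum of $r^2\sec_G$ over the planes in $Z^\perp$ is $-1-8/n$.

Indeed, $r^2\sec_G(u,v)=-1-\frac4n|[u,v]|^2$ for $(\cdot,\cdot)$-orthonormal $u,v$. If $u$ is diagonal with entries $u_i$, then
$$|[u,v]|^2=\sum_{i,j}(u_i-u_j)^2v_{ij}^2\le2.$$
Equality holds for $u=\operatorname{diag}(1,-1,0,\dots,0)/\sqrt2$ and $v_{12}=v_{21}=1/\sqrt2$.

**Similarities.** The function $r$ is the distance to the unique point added in the completion. Hence the similarities $P\to P'$ are exactly the maps $(r,\xi)\mapsto(\lambda r,\sigma(\xi))$, where $\sigma:X\to X'$ is an isometry. They commute with multiplication by positive scalars. A similarity is determined by its value and differential at one point.

**Lemma 1.** *Let $P,P'$ belong to vector spaces of dimensions $n\ge2$ and $m$, and let $O\subset P$ be nonempty, open and connected. Suppose $\tau:O\to P'$ is smooth, preserves the connections (that is, $\nabla d\tau=0$), and satisfies $d\tau(Z)=Z'$ and $d\tau(Z^\perp)\subset Z'^\perp$. Then $m=n$ and $\tau$ is the restriction of a similarity.*

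*Proof.* The forms $\tau^*(dr'/r')$ and $dr/r$ agree on $Z$ and on $Z^\perp$. So $r'\circ\tau=\lambda r$ for a constant $\lambda>0$. Pullback by $\tau$ commutes with Hessians, so (6) gives $\tau^*G'=\lambda^2G$. In particular $\tau$ is an immersion, and $n\le m$.

Since $\tau$ is a totally geodesic homothetic immersion, it divides sectional curvature by $\lambda^2$. It therefore preserves $r^2\sec$. By (R3), $-1-8/n\ge-1-8/m$, so $m\le n$.

Because $d\tau(Z)=Z'$, locally $\tau(r,\xi)=(\lambda r,\sigma(\xi))$, where $\sigma$ is an isometry between connected open subsets of $X$ and $X'$. These manifolds are complete, simply connected and analytic, so $\sigma$ extends to a global isometry [KN, Ch. VI, §6]. The resulting similarity is locally constant on $O$, hence constant. ∎

**Remark 2.** Clarke works with closed oriented manifolds. Here is a short proof that (1) is the path distance on any compact $M$. By Minkowski's inequality, every path from $g$ to $g'$ has length at least $d(g,g')$.

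Conversely, write $g=(r_0,\xi)$ and $g'=(r_1,\exp^X_\xi v)$ fibrewise, and put $\theta=|v|_{G_X}$. Choose smooth $\beta_j:M\to(0,1]$ with $\beta_j\theta<\pi$ and $\beta_j\to\min(1,\pi/\theta)$ uniformly. Put
$$z_t=(1-t)r_0+tr_1e^{i\beta_j\theta},\qquad c_t=\Big(|z_t|,\ \exp^X_\xi\Big(\frac{\arg z_t}{\beta_j\theta}\,v\Big)\Big).$$
This path is smooth, since both coefficients are smooth even functions of $\beta_j\theta$, and $\theta^2$ is smooth. Its squared fibre speed is $(\partial_t|z_t|)^2+\beta_j^{-2}|z_t|^2(\partial_t\arg z_t)^2$. This is uniformly bounded, and for each $p$ it tends to $d_p(g(p),g'(p))^2$ for all but at most one $t$. By dominated convergence the energies tend to $d(g,g')^2$.

## 3. Affine maps are smooth

From now on $\exp$, $\log$, $\nabla$, $R$ and parallel transport are applied to tensor fields fibre by fibre. For each compact $K$, $\exp_g$ is a homeomorphism from a neighbourhood of $0$ in $T_K$ onto a neighbourhood of $g$ in $g+T_K$, with inverse $\log_g$.

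The next lemma is an everywhere-valid version of the usual description of geodesics in $L^2$ spaces [Mo, Proposition 44].

**Lemma 3.** *A curve $c:[0,1]\to\mathcal M(M)$ is a geodesic if and only if $t\mapsto c_t(p)$ is a geodesic of $E_p$ for every $p$. In that case $c_t=\exp_{c_0}(th)$, where $h=\log_{c_0}c_1$ is smooth and $\|h\|_{c_0}=d(c_0,c_1)$.*

*Proof.* Sufficiency follows from (1). For $0<t<1$, the triangle and Cauchy–Schwarz inequalities give
$$d_p(c_0,c_1)^2\le\frac{d_p(c_0,c_t)^2}t+\frac{d_p(c_t,c_1)^2}{1-t}.$$
If $c$ is a geodesic, the two sides have the same finite integral. They are continuous in $p$, so they agree everywhere. Equality means that $c_t(p)$ is the point at time $t$ on the unique geodesic from $c_0(p)$ to $c_1(p)$ in the completed cone. This geodesic avoids the tip, because $c_t(p)\in E_p$ for all $t$. The remaining claims follow from the smoothness of $\log$. ∎

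In the rest of this section, $F:U\to\mathcal M(N)$ is an affine map on a domain.

**Lemma 4.** *For each $g\in U$ there is a linear map $L_g:T\to\Gamma(S^2T^*N)$ with the following properties. For every compact $K$, it is continuous from $T_K$ to the compact-open $C^\infty$ topology, and*
$$F(\exp_gh)=\exp_{F(g)}(L_gh)\tag{8}$$
*for all $h$ near $0$ in $T_K$.*

*Proof.* Put $g'=F(g)$. For $h\in T$ and small $|t|$, the curve $\exp_g(th)$ is a geodesic in $U$. By Lemma 3 its image is $\exp_{g'}(tLh)$ for a unique smooth square-integrable tensor $Lh$. Clearly $L(sh)=sLh$ for $s\in\mathbb R$.

Fix $K$ and a balanced open neighbourhood $W$ of $0$ in $T_K$ with $\exp_gW\subset U$. Then (8) holds on $W$. Integrating (5) gives
$$\|Lh-Lk\|_{g'}\le d\big(F(\exp_gh),F(\exp_gk)\big)\qquad(h,k\in W).$$
So $L:T_K\to L^2$ is continuous on $W$, and by homogeneity it is continuous everywhere.

Let $h,k\in T_K$. As $t\to0$, the geodesic from $\exp_g(th)$ to $\exp_g(tk)$ converges uniformly to $g$ in $g+T_K$. So it lies in $U$ for small $t$. Write its midpoint as $\exp_g(tb_t)$. The fibrewise midpoint map is smooth near the diagonal, and its differential on the diagonal is the average. Hence $b_t\to(h+k)/2$ in $T_K$, and
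$$Lb_t\to L\big((h+k)/2\big)\quad\text{in }L^2.$$
Since $F$ is affine, $\exp_{g'}(tLb_t)$ is the fibrewise midpoint of $\exp_{g'}(tLh)$ and $\exp_{g'}(tLk)$. Hence also $Lb_t\to(Lh+Lk)/2$ pointwise. The two limits agree, so $L$ is linear.

Continuity into $L^2$ implies that the map of Fréchet spaces $L:T_K\to\Gamma(S^2T^*N)$ has closed graph. It is therefore continuous. ∎

Fix $q\in N$, and write
$$f(g)=F(g)(q)\in E_q,\qquad \ell_gh=(L_gh)(q).$$
Primes denote objects on $E_q$. By a *smooth family* we mean a family $c_s\in U\cap(g+T_K)$, for fixed $g$ and $K$ and for $s$ in an open subset of a Euclidean space, such that $c_s(p)$ is smooth in $(s,p)$. A *field* along it is a jointly smooth family $Y_s\in T_K$.

**Lemma 5.** *For every smooth family $c$ and field $Y$, both $f\circ c$ and $\ell_cY$ are smooth, and*
$$\partial_i(f\circ c)=\ell_c\,\partial_ic,\qquad\nabla'_i(\ell_cY)=\ell_c\nabla_iY.$$
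*Consequently the maps $\ell_g$ intertwine $R$ with $R'$, $\nabla R$ with $\nabla'R'$, and parallel transport along $c$ with parallel transport along $f\circ c$.*

*Proof.* Fix $s_0$ and put $g=c_{s_0}$. For $(s,t)$ near $(s_0,0)$, let $v(s,t)=\log_g(c_s+tY_s)$. This is a smooth map into $T_K$. By (8),
$$\log_{f(g)}f(c_s+tY_s)=\ell_g\,v(s,t).$$
The right side is smooth, because $\ell_g$ is continuous and linear. Differentiating at $(s_0,0)$ gives the first identity, since $d\log$ is the identity at the base point. The first identity, applied to the family $c_s+tY_s$, shows that $\ell_{c_s}Y_s=\partial_t|_{t=0}f(c_s+tY_s)$. So this field is smooth.

Christoffel symbols vanish at the centre of normal coordinates. Hence at $(s_0,0)$ we have $\nabla_iY=\partial_i\partial_tv$ and $\nabla_i'(\ell_cY)=\partial_i\partial_t(\ell_gv)$. This proves the second identity, and with it the claim about parallel transport.

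Apply the second identity twice to $R(\partial_1c,\partial_2c)Y=\nabla_1\nabla_2Y-\nabla_2\nabla_1Y$, with $c_s=g+s_1h+s_2k$. This shows that $R$ is intertwined at every point of $U$. Finally, along $c_t=g+ty$,
$$(\nabla_yR)(h,k)l=\nabla_t\big(R(h,k)l\big)-R(\nabla_th,k)l-R(h,\nabla_tk)l-R(h,k)\nabla_tl,$$
and each term on the right is intertwined. ∎

## 4. Curvature detects points

Assume $n\ge2$ and fix $g$. Let $S\subset T$ be the subspace of $g$-traceless tensors, and let $Z=\frac4ng$. Then $T=C_c^\infty(M)Z\oplus S$.

Given a compact $K$, choose finitely many local orthonormal frames of the bundle of traceless tensors, with cutoffs $\beta_j$ compactly supported in their domains and $\sum\beta_j^2=1$ on $K$. Multiply each frame by its cutoff. By (R2), the resulting finite family $e_i\in S$ satisfies
$$u=\sum_i(u,e_i)e_i=-\kappa^{-1}\sum_iR(u,e_i)e_i\tag{9}$$
for every traceless $u$ at a point of $K$. In particular, $S$ is the linear span of $R(S,S)S=R(T,T)T$.

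**Lemma 6.** *Let $\ell$ be a linear map from $T$ to a tangent space of $E_q$, with $\ell(R(h,k)l)=R'(\ell h,\ell k)\ell l$ for all $h,k,l\in T$. Then $\ell(S)\subset Z'^\perp$. If $\ell(S)\neq0$, then $\ell(C_c^\infty(M)Z)\subset\mathbb RZ'$, and there is $p\in M$ with*
$$\ell(ah)=a(p)\,\ell h\qquad(a\in C^\infty(M),\ h\in S).\tag{10}$$

*Proof.* For $h\in S$ and $a\in C^\infty(M)$, formula (9) with $K=\operatorname{supp}h$ gives
$$\ell(ah)=-\kappa^{-1}\sum_iR'(\ell h,\ell e_i)\,\ell(ae_i).\tag{11}$$
Taking $a=1$ shows that $H=\ell(S)$ lies in $Z'^\perp$. It also shows that $\dim H\ne1$, since $R'$ is skew in its first two arguments. Assume from now on that $\dim H\ge2$.

For $a\in C_c^\infty(M)$ and $h\in S$ we have $R(aZ,h)h=0$. By (R1), the traceless part of $\ell(aZ)$ is a multiple of every nonzero vector of $H$. So it vanishes.

Now let $a\in C^\infty(M)$. By (11), $\ell h=0$ implies $\ell(ah)=0$ for $h\in S$. Hence $\hat a(\ell h)=\ell(ah)$ defines a linear operator $\hat a$ on $H$. From $R(ah,h)h=0$ we get $R'(\hat au,u)u=0$ for all $u\in H$. By (R1), every nonzero vector of $H$ is an eigenvector of $\hat a$. Thus $\hat a=\chi(a)\operatorname{id}$, and $\chi:C^\infty(M)\to\mathbb R$ is a unital algebra homomorphism.

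Choose $h\in S$ with $\ell h\ne0$. If the functions in $\ker\chi$ had no common zero, a finite sum of their squares would give $a\in\ker\chi$ that is positive on $\operatorname{supp}h$. Then $\ell h=\chi(a)\ell(h/a)=0$, a contradiction. So there is a common zero $p$. Since $a-\chi(a)\in\ker\chi$, we get $\chi(a)=a(p)$ for all $a$. ∎

**Proof of Theorem D.** Since $R\ne0$, also $R'\neq0$, so $m\ge2$. The traceless tensors are the span of the values of the curvature tensor, so $L$ maps $S(M)$ onto $S(N)$.

For each $q\in N$, apply Lemma 6 to $h\mapsto(Lh)(q)$. This gives a map $\varphi:N\to M$ with $L(ah)=(a\circ\varphi)Lh$ for all $a\in C^\infty(M)$ and $h\in S(M)$. Choosing $h$ with $(Lh)(q)\ne0$ shows that $a\circ\varphi$ is smooth near $q$. So $\varphi$ is smooth.

In the same way $L^{-1}$ gives a smooth map $\psi:M\to N$. Then $ah=(a\circ\varphi\circ\psi)h$ for all $a$ and $h$, so $\varphi\circ\psi=\operatorname{id}$. By symmetry $\psi\circ\varphi=\operatorname{id}$. ∎

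We return to the affine map $F$, the point $q$, and the maps $f$ and $\ell_g$ of Section 3.

**Lemma 7.** *For each $g\in U$, either $\ell_g=0$, or there are $p\in M$ and a linear map $B$ with*
$$\ell_gh=B(h(p)),\qquad BZ=Z',\qquad B(Z^\perp)\subset Z'^\perp.$$

*Proof.* Write $\ell=\ell_g$.

Suppose first that $\ell(S)=0$. Let $a\in C_c^\infty(M)$, take $e_i$ as in (9) for $K=\operatorname{supp}a$, and put
$$y=\sum_{i,j}(\nabla_{ae_j}R)(e_i,e_j)e_i.$$
By Lemma 5, $\ell y=0$. The operators $(\nabla_uR)(v,v')$ are skew, so (7) and (9) give
$$(y,Z)=a\sum_{i,j}(R(e_i,e_j)e_j,e_i)=-\kappa\,(\dim Z^\perp)\,a.$$
Since $(Z,Z)=16/n$, the tensor $y$ is a nonzero constant multiple of $aZ$ modulo $S$. Hence $\ell(aZ)=0$, and $\ell=0$.

Suppose now that $\ell(S)\ne0$, and take $p$ from Lemma 6. For $h\in S$, formulas (9) and (10) give $\ell h=\sum_i(h,e_i)(p)\,\ell e_i$. So $\ell h=0$ whenever $h\in S$ and $h(p)=0$.

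For $a\in C_c^\infty(M)$, write $\ell(aZ)=bZ'$ with $b\in\mathbb R$. By (7), $(\nabla_lR)(h,k)(aZ)=-aR(h,k)l$. Apply $\ell$, using Lemma 5 and (7) on the left and (10) on the right. This gives
$$b\,\ell(R(h,k)l)=a(p)\,\ell(R(h,k)l).$$
The tensors $R(h,k)l$ span $S$, so $b=a(p)$. Together with $\ell(S)\subset Z'^\perp$, this proves the lemma. ∎

**Proposition 8.** *Either $f$ is constant, or $m=n$ and there are a unique $p\in M$ and a unique similarity $\tau:E_p\to E_q$ with $f(g)=\tau(g(p))$ for all $g\in U$.*

*Proof.* Put $T^p=\{h\in T:h(p)=0\}$. Parallel transport along a polygonal path in $U$ is a smooth automorphism of the vector bundle $S^2T^*M$. It therefore acts bijectively on $T$ and on each $T^p$. By Lemma 5, the conditions $\ell_g=0$ and $\ell_g(T^p)=0$ are independent of $g\in U$.

If all $\ell_g$ vanish, $f$ is constant. Otherwise none vanishes. Since $T^p+T^{p'}=T$ for $p\neq p'$, the point $p$ of Lemma 7 is then unique and independent of $g$.

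Let $K$ be a compact neighbourhood of $p$, and let $C$ be a convex open neighbourhood of $g$ in $U\cap(g+T_K)$. The derivative of $f$ vanishes in the directions $T^p$, so $f$ is constant on the fibres of the evaluation map $C\to E_p$. Hence $f(k)=\tau(k(p))$ for $k\in C$, where $\tau$ is defined on a convex open subset of $E_p$.

A linear right inverse of the evaluation $T_K\to S^2T_p^*M$ locally lifts families and fields from $E_p$ to $C$. So Lemma 5 shows that $\tau$ is smooth and preserves the connections. By Lemmas 7 and 1, $m=n$ and $\tau$ extends to a similarity.

Similarities that agree on an open set are equal. So this similarity does not change when $K$ is enlarged, and it is locally constant in $U\cap(g+T_K)$. Every polygonal path starting at $g$ lies in some $g+T_K$. Hence one similarity works on all of $U$. ∎

## 5. Proofs of Theorems A, B and C

**Proof of Theorem C.** Let $N_0$ be the set of $q$ for which $g\mapsto F(g)(q)$ is not constant. It is nonempty. Proposition 8 gives $m=n$, formula (4), and uniqueness. It remains to prove regularity.

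Fix $g\in U$. For $a\in C_c^\infty(M)$, let $\tilde a$ equal $a\circ\varphi$ on $N_0$ and $0$ elsewhere. Similarities commute with positive scalars, so for small $t$,
$$F((1+ta)g)=(1+t\tilde a)F(g).$$
Hence $\tilde a$ is smooth on $N$. It follows that $N_0=\bigcup_a\{\tilde a\ne0\}$ is open and that $\varphi$ is smooth. If $M$ is compact, taking $a=1$ shows that $N_0$ is also closed.

At the point $g(\varphi(q))$, the similarity $\tau_q$ has value $F(g)(q)$, and its differential sends $h(\varphi(q))$ to $(L_gh)(q)$ for all $h\in T$. So this value and this differential are smooth in $q$. Write $\tau_q(r,\xi)=(\lambda_qr,\sigma_q(\xi))$. Then $\lambda_q$ is smooth, and so are the value and differential of $\sigma_q$ at the projection of $g(\varphi(q))$ to $X$. The exponential maps of $X$ and $X'$ are global diffeomorphisms, and $\sigma_q=\exp\circ\, d\sigma_q\circ\exp^{-1}$. Hence $\tau_q(x)$ is smooth in $(q,x)$. ∎

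The next statement describes distance-preserving maps for arbitrary manifolds.

**Proposition 9.** *Let $n\ge2$, let $U\subset\mathcal M(M)$ be a domain or the whole space, and let $F:U\to\mathcal M(N)$ preserve distances. Then the conclusions of Theorem C hold, and $d\varphi$ is everywhere invertible. On $N_0$, the map $F$ has the form (2), with $\alpha\in\mathcal G(N_0)$ and a smooth $w>0$ that satisfies (3) for almost every $p$.*

*Proof.* First let $U$ be a domain, so that Theorem C applies. Let $\nu'$ be the background density on $N$, let $\lambda_q$ be the ratio of $\tau_q$, and put $\mu=\varphi_*(\lambda^2\nu'|_{N_0})$. By (1) and (4),
$$d(F(g),F(k))^2=\int_Md_p(g(p),k(p))^2\,d\mu(p).$$
Take $k=(1+ta)^{4/n}g$, with $a\in C_c^\infty(M)$ and $t$ small. Then $d_p(g(p),k(p))=|ta(p)|\,r(g(p))$, so
$$\int a^2r(g)^2\,d\mu=\int a^2r(g)^2\,d\nu .$$
This holds for all $a$, so $\mu=\nu$ by polarization.

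Suppose $d\varphi_q$ is singular. Let $B_\epsilon$ be the closed coordinate ball, or half-ball, of radius $\epsilon$ about $q$. By Taylor's theorem, $\varphi(B_\epsilon)$ has diameter $O(\epsilon)$ and lies within $O(\epsilon^2)$ of a hyperplane in a chart. So $\nu(\varphi(B_\epsilon))=O(\epsilon^{n+1})$. On the other hand, since $m=n$,
$$\nu(\varphi(B_\epsilon))=\mu(\varphi(B_\epsilon))\ge\int_{B_\epsilon}\lambda^2\,d\nu'\ge c\,\epsilon^n$$
for some $c>0$. This is a contradiction.

We may therefore use $\varphi^*\nu$ as the background density on $N_0$. With this choice, $\varphi^*:E_{\varphi(q)}\to E_q$ is an isometry. Let $w(q)$ be the square of the ratio of $\tau_q$ for this density. Multiplication by $w^{2/n}$ has ratio $\sqrt w$, so
$$\alpha_q=w(q)^{-2/n}\,\tau_q\circ(\varphi^*)^{-1}$$
is an isometry. This gives (2). By change of variables, the identity $\varphi_*(w\,\varphi^*\nu)=\nu$ says that (3) holds almost everywhere.

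It remains to treat $U=\mathcal M(M)$ with $M$ noncompact. Fix $g_0$, and apply the above to the domain $U_0=\mathcal M(M)\cap(g_0+T)$. Choose compactly supported cutoffs $0\le\chi_j\le1$ that are eventually $1$ on each compact set. Given $g\in\mathcal M(M)$, write $g=g_0e^A$ with $A$ self-adjoint for $g_0$, and put $g_j=g_0e^{\chi_jA}\in U_0$.

We have $\operatorname{vol}(g_j)\le\operatorname{vol}(g_0)+\operatorname{vol}(g)$ and $d_p(g_j,g)\le r(g_j)+r(g)$. By dominated convergence $d(g_j,g)\to0$. Hence a subsequence of $F(g_j)$ converges to $F(g)$ almost everywhere. By continuity of both sides in $q$, formula (4) holds for $g$ on all of $N_0$, and $F(g)=F(g_0)$ on the interior of $N\setminus N_0$.

So it suffices to show that $N_0$ is closed. Suppose $q_j\in N_0$ and $q_j\to q\notin N_0$. For every $a\in C_c^\infty(M)$ we have $a(\varphi(q_j))\to\tilde a(q)=0$. Thus $\varphi(q_j)$ leaves every compact set. Choose a smooth $b:M\to(0,1]$ that tends to $0$ at infinity. Then
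$$F(bg_0)(q_j)=b(\varphi(q_j))\,F(g_0)(q_j)\to0 .$$
This contradicts the positive definiteness of $F(bg_0)(q)$. ∎

**Proof of Theorem A.** Let $F$ preserve distances, and apply Proposition 9. Since $M$ is compact and $N$ is connected, $N_0=N$. The map $\varphi$ is a local diffeomorphism between closed connected manifolds, so it is a finite covering. The sum in (3) is then continuous in $p$, so it equals $1$ everywhere. Uniqueness of $\varphi$ and $\tau_q$ gives uniqueness of $w$ and $\alpha$.

Conversely, let $F$ be given by (2) and (3). Using the density $\varphi^*\nu$ on $N$, we get for all $g,k\in\mathcal M(M)$
$$d(F(g),F(k))^2=\int_Nw(q)\,d_{\varphi(q)}\big(g(\varphi(q)),k(\varphi(q))\big)^2\,\varphi^*\nu=d(g,k)^2.\qquad∎$$

**Proof of the Corollary.** Every finite covering $\varphi$ gives an embedding, with $w=1/\deg\varphi$ and $\alpha=\operatorname{id}$. If $\deg\varphi=1$, the map (2) is onto. If $\varphi(q)=\varphi(q')$ with $q\ne q'$, then $F(g)(q)$ determines $F(g)(q')$, so (2) is not onto. All three statements now follow from Theorem A. ∎

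**Proof of Theorem B.** Apply Proposition 9 to the isometry $F:U\to U'$. It gives $m=n\geq 2$, so it also applies to $F^{-1}$. Evaluation at a point is never constant on $U$ or on $U'$. So the two associated maps are defined everywhere; call them $\varphi:N\to M$ and $\psi:M\to N$.

By (4), $g(p)=F^{-1}(F(g))(p)$ is a function of $g(\varphi(\psi(p)))$ for $g\in U$. Perturbing $g$ in a small neighbourhood of $p$ shows that $\varphi(\psi(p))=p$. By symmetry $\psi\circ\varphi=\operatorname{id}$. So $\varphi$ is a diffeomorphism, and (3) gives $w=1$. Uniqueness follows as in Theorem A.

Finally, every map $g\mapsto\alpha(\varphi^*g)$ is a bijective isometry of the whole spaces, and pullbacks normalize $\mathcal G(M)$. With uniqueness, this gives the semidirect product. ∎

## 6. Sharpness

**Proposition 10.** *$\mathcal M(S^1)$ embeds isometrically in $\mathcal M(N)$ for every closed $N$ with $m\geq2$.*

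*Proof.* For a fixed metric $\xi$ on $N$ with $\operatorname{vol}(\xi)=\nu'$, the map $u\mapsto(r=u,\xi)$ embeds the smooth positive functions, with the $L^2(\nu')$ distance, isometrically in $\mathcal M(N)$. For the circle the corresponding map is onto.

Choose an open subset $S^1\times B^{m-1}\subset N$ and a function $b\in C_c^\infty(B^{m-1})$ with $b\geq0$ and $\int b^2=1$. Choose $\nu'$ to be the product density near $S^1\times\operatorname{supp}b$. Then $u\mapsto1+u\otimes b$ preserves smoothness, positivity and $L^2$ distances. ∎

**Proposition 11.** *Let $M,N$ be closed manifolds of any dimensions, and let $\varepsilon>0$. Any $g\in\mathcal M(M)$ and $g'\in\mathcal M(N)$ have convex $C^\infty$-open neighbourhoods that are $(1+\varepsilon)$-bi-Lipschitz equivalent for $d$.*

*Proof.* Expand symmetric 2-tensors in an $L^2$-orthonormal eigenbasis of the connection Laplacian of $g$. By Weyl's law and elliptic regularity, this identifies $T(M)$ with the Fréchet space of rapidly decreasing sequences, and $\|\cdot\|_g$ with the $\ell^2$ norm. The same holds for $N$. So there is a Fréchet isomorphism $\Lambda:T(M)\to T(N)$ with $\|\Lambda h\|_{g'}=\|h\|_g$.

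For distinct $u,v$ of $g$-norm less than $\eta$, the ratio of $d_p(g(p)+u,g(p)+v)$ to $|u-v|_{G_{g(p)}}$ tends to $1$ uniformly as $\eta\to0$. By (1), the same is true of $d(g+h,g+k)/\|h-k\|_g$ when $\sup|h|,\sup|k|<\eta$, and likewise on $N$. For small $\eta$, the map $g+h\mapsto g'+\Lambda h$, defined where $\sup|h|<\eta$ and $\sup|\Lambda h|<\eta$, is the required equivalence. ∎

## References

- [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [Ca] N. Cavallucci, *The $L^2$-completion of the space of Riemannian metrics is CAT(0): a shorter proof*, arXiv:2208.05809.
- [Cl] B. Clarke, *Geodesics, distance, and the CAT(0) property for the manifold of Riemannian metrics*, Math. Z. 273 (2013), 55–93.
- [Eb] D. Ebin, *The manifold of Riemannian metrics*, in Global Analysis, Proc. Sympos. Pure Math. 15, AMS, 1970.
- [FG] D. Freed, D. Groisser, *The basic geometry of the manifold of Riemannian metrics and of its quotient by the diffeomorphism group*, Michigan Math. J. 36 (1989).
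- [GM] O. Gil-Medrano, P. Michor, *The Riemannian manifold of all Riemannian metrics*, Quart. J. Math. 42 (1991), 183–202.
- [KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.
- [Lem] L. Lempert, *Isometries in spaces of Kähler potentials*, arXiv:1702.05937.
- [Len] D. Lenze, *Isometries of the Ebin metric*, arXiv:2512.06958.
- [Mo] N. Monod, *Superrigidity for irreducible lattices and geometric splitting*, J. Amer. Math. Soc. 19 (2006).
- [SP] M. E. Shanks, L. E. Pursell, *The Lie algebra of a smooth manifold*, Proc. Amer. Math. Soc. 5 (1954).
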